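\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fc}{\mathfrak{c}}

\title[Embeddings of flow metrics]{Embeddings of flow metrics on networks
and two conjectures of Kalman and Krauthgamer}
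\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flow metric $d_p$ of a network measures the least $\ell_p$-norm of a unit
flow between two vertices. Kalman and Krauthgamer conjectured that $d_p$ embeds
isometrically in $\ell_q$, where $q$ is the conjugate exponent, and that $d_p^p$
is of negative type. We disprove both conjectures. The first fails for every
$1<p<2$, and both fail for all sufficiently large finite $p$.

We then show that the first conjecture is true up to an absolute constant: for
every $p$ and every network, $d_p$ embeds in $\ell_q$ with universally bounded
distortion. For $p\ge2$ it embeds in Hilbert space with distortion less than $3$.
For $1<p\le2$ the worst Euclidean distortion has order exactly $q$, a statement
that contains Bourgain's embedding theorem. The bounds for $p\le 2$ rest on an
admissible density for the family of cuts, built by splicing random paths.
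\end{abstract}

\maketitle

\section{Introduction}

Flows give a natural scale of distances on a graph with positive edge weights
$w$. For $1\le p\le\infty$, the {\it flow metric} $d_p(x,y)$ is the least value of
$\|f/w\|_p$ over all unit flows $f$ from $x$ to $y$. Its powers have been studied
as $p$-resistances \cite{AL,Gur,Her} and as modulus metrics \cite{ACFP,AFP}.
Three members of the scale are classical, and each has a well-known isometric
embedding.
\begin{itemize}
\item[-] {\it Shortest paths.} The metric $d_1$ is the path metric with edge
lengths $1/w$. It embeds in $\ell_\infty$.
\item[-] {\it Effective resistance.} The metric $d_2$ is the square root of an
effective resistance. It embeds in $\ell_2$.
\item[-] {\it Minimum cuts.} The metric $d_\infty$ is the reciprocal of the
minimum cut. It is an ultrametric, and embeds in $\ell_1$.
\end{itemize}
Throughout, $q$ is the conjugate exponent of $p$. Kalman and Krauthgamer
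\cite[Conjectures 4.6 and 4.7]{KK} proposed two ways of extending this picture to
other exponents:
\begin{itemize}
\item[(I)] the metric $d_p$ of every network embeds isometrically in $\ell_q$;
\item[(II)] the metric $d_p^p$ of every network is of negative type, that is, it
is the square of a Euclidean metric.
\end{itemize}
We know of no previous resolution of either conjecture. Nor have we found in the
literature, for $p\notin\{1,2,\infty\}$, a bound on the distortion in (I) that is
independent of the network. The theorems of Bourgain \cite{Bou} and Matou\v{s}ek
\cite{Mat} for general metrics give bounds that grow with the number of vertices.
Saito and Herbster \cite{SH} approximate the $p$-resistance by a norm, with a
guarantee that depends on the graph.

In this paper we disprove both conjectures and prove approximate versions of
them. Section~\ref{sec:prelim} collects the background, and the results are
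arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:fail}, we show that (I) fails for every $1<p<2$, that
(I) and (II) are equivalent for $2\le p<\infty$, and that both fail for all large
finite $p$ (Theorem~\ref{thm:fail}). We do not decide the isometric question for
the remaining exponents above $2$.
\item In Section~\ref{sec:paths}, we bound the distance between two vertices by
values of their Green functions (Theorem~\ref{thm:depth}). We also show that (II)
holds up to a factor depending only on $p$ (Theorem~\ref{thm:negtype}).
\item In Section~\ref{sec:padded}, we construct random partitions for $d_p^p$,
$1<p\le2$, with padding parameter $O(q)$ (Theorem~\ref{thm:padded}).
\item Finally, in Section~\ref{sec:embed}, we prove that (I) holds up to a
constant independent of both the network and $p$. More generally, we determine the
order of the worst distortion of $d_p$ in $\ell_t$ when $t$ is bounded and when
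$t\ge\log q$ (Theorem~\ref{thm:embed}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

From now on $1<p<\infty$. The letters $C$ and $c$ denote positive absolute
constants, which may change from line to line. We write
$[s]^a:=|s|^a\operatorname{sgn}s$.

\subsection{Flow metrics and blocking duality}

A {\it network} $G=(V,E,\rho)$ is a finite connected undirected graph with edge
lengths $\rho(e)>0$. Give each edge a reference orientation from $e^-$ to $e^+$.
For $f\in\R^E$, let $\dv f(z)$ be the net flow out of $z$. A {\it unit flow} from
$x$ to $y$ is an $f$ with $\dv f=\one_x-\one_y$.

\begin{definition}
For $x,y\in V$, set
\[
\de_p(x,y):=\min\Big\{\sum_{e\in E}\rho(e)|f(e)|^p:\ \dv f=\one_x-\one_y\Big\},
\qquad d_p:=\de_p^{1/p}.
\]
\end{definition}

This agrees with the introduction when $\rho=w^{-p}$. The function $\de_p$ is
itself a metric \cite{Gur,ACFP,KK}. We write $\de$ for $\de_p$ when $p$ is fixed.
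Balls and diameters always refer to $\de$.

We identify $G$ with the metric graph $X$ in which $e$ is an interval of length
$\rho(e)$. Functions on $V$ are extended linearly along edges, and flows are
constant on edges. Subdividing an edge does not change $\de$. For a Lipschitz
function $u$ on $X$, let $\nabla u$ be its rate of {\it decrease} in the reference
direction, and let $\cE(u):=\int_X|\nabla u|^q$. Then
$\int_Xf\,\nabla u=\sum_zu(z)\dv f(z)$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\le\de(x,y)^{1/p}\,\cE(u)^{1/q}.
\end{equation}
This is sharp \cite{AL,KK}. In terms of the {\it conductances} $\si:=\rho^{1-q}$,
for $x\ne y$,
\begin{equation}\label{eq:cap}
\de(x,y)^{1-q}=\min\Big\{\sum_{e\in E}\si(e)|u(e^-)-u(e^+)|^q:\
u\in[0,1]^V,\ u(x)=1,\ u(y)=0\Big\}.
\end{equation}

By the blocking duality of Albin, Clemens, Fernando and Poggi-Corradini
\cite[Sections 3, 4 and 6]{ACFP}, $\de(x,y)$ is also the $p$-modulus of the
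family of cuts between $x$ and $y$. That is, it is the minimum of
$\sum\rho\,\eta^p$ over all densities $\eta\ge0$ that give every such cut total
weight at least $1$. (In \cite{ACFP} this metric is indexed by the conjugate
exponent.) A walk from $x$ to $y$ crosses every such cut. Hence, if $\eta(e)$ is
the expected number of times that a randomly chosen walk from $x$ to $y$ uses $e$,
then
\begin{equation}\label{eq:blocker}
\de(x,y)\le\sum_{e\in E}\rho(e)\eta(e)^p.
\end{equation}

\subsection{Classical facts about embeddings}\label{sec:classical}

The {\it distortion} of an injective map between metric spaces is the product of
the Lipschitz constants of the map and of its inverse. A symmetric nonnegative
function $k$ on $V\times V$ that vanishes on the diagonal is of {\it negative
type} if $\sum_{x,y}a_xa_yk(x,y)\le0$ whenever $\sum_xa_x=0$. We use the following
standard facts, see \cite{DL,WW}.
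\begin{itemize}
\item A function $k$ is of negative type if and only if $\sqrt k$ is realized by
distances in Hilbert space. In that case $k^\theta$ is of negative type for
$0<\theta\le1$.
\item For $1\le t\le2$, the function $\|u-v\|_t^t$ is of negative type on
$\ell_t$.
\item For $1\le t<\infty$, finite subsets of Hilbert space and of $L_t$ embed
isometrically in $\ell_t$.
\end{itemize}
We also use $3$-regular expanders, which exist on $n$ vertices for all large even
$n$. Their path metric needs distortion at least $c(\log n)/t$ in $\ell_t$
\cite{Mat}.

\subsection{Green functions}

For $u\in\R^V$, let $\cL u:=\dv[\nabla u]^{q-1}$. The {\it comparison principle}
says that if $u\le v$ on a nonempty set $B\subset V$ and $\cL u\le\cL v$ off $B$,
then $u\le v$. Indeed, pairing $\cL u-\cL v$ with $(u-v)^+$ gives
\[
\int_X\big([\nabla u]^{q-1}-[\nabla v]^{q-1}\big)\nabla(u-v)^+\le0,
\]
and this forces $(u-v)^+$ to be constant, hence zero.

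Fix a {\it ground} $o\in V$. Let $f_x$ be the optimal unit flow from $x$ to $o$.
The optimality condition is $f_x=[\nabla g_x]^{q-1}$ for a function $g_x\in\R^V$
with $g_x(o)=0$, called the {\it Green function}. (For $x=o$, both vanish.) Thus
$\cL g_x=\one_x-\one_o$, and
\begin{equation}\label{eq:green}
\int_Xf_x\nabla u=u(x)-u(o)
\end{equation}
for all Lipschitz $u$. In particular, the {\it height} $h_x:=\de(x,o)$ equals
$g_x(x)$, and $0\le g_x\le h_x$ by comparison. We call $D_x:=h_x-g_x$ the {\it
depth} below $x$. Taking for $u$ a function of $D_x$, we get
\begin{equation}\label{eq:coarea}
\int_X\phi(D_x)|\nabla g_x|^q=\int_0^{h_x}\phi(s)\,ds
\end{equation}
for every bounded, piecewise continuous $\phi$.

\begin{proposition}\label{prop:basic}
Let $x\ne y$ be vertices. Put $v:=g_x-g_y$ and
$\omega:=v(x)-v(y)=D_x(y)+D_y(x)$.
\begin{itemize}
\item[(a)] $g_x$ is $1$-Lipschitz on $(V,\de)$. In particular,
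$\omega\le2\de(x,y)$.
\item[(b)] If $y\ne o$, then $g_x\ge(g_x(y)/h_y)\,g_y$.
\item[(c)] On $X$ we have $|v|\le\omega$ and $|D_x-D_y|\le\de(x,y)$. Also,
$|h_x-h_y|\le\omega$.
\item[(d)] On $X$ we have $D_x+D_y\ge\min\{D_x(y),D_y(x)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), truncate $g_x$ between its values at two vertices $z,z'$. If these values
differ by $s$, the truncation has energy $s$ by \eqref{eq:coarea}. So
\eqref{eq:holder} gives $s\le\de(z,z')$. Part (b) is the comparison principle with
$B=\{y,o\}$.

For (c), part (a) gives $g_y(x)\le h_x$, so $v(x)\ge0=v(o)$. Comparing $g_x$ with
$g_y+v(x)$, for $B=\{x,o\}$, shows that $v\le v(x)$. By symmetry, $v(y)\le0$ and
$v\ge v(y)$. Hence $|v|\le\omega$, and $D_x-D_y=h_x-h_y-v$ lies between $-D_y(x)$
and $D_x(y)$. Both of these are at most $\min\{\de(x,y),\omega\}$ in absolute
value. Evaluating at $o$ gives the last claim.

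For (d), let $u$ be the minimizer in \eqref{eq:cap}, so that $\cL u=0$ off
$\{x,y\}$. Off this set, $\cL D_x\ge0$ and $\cL D_y\ge0$. By comparison,
$D_x\ge D_x(y)(1-u)$ and $D_y\ge D_y(x)u$. Now add.
\end{proof}

\section{Failure of Isometric Embedding}\label{sec:fail}

\begin{theorem}\label{thm:fail}
The following hold.
\begin{itemize}
\item[(a)] For every $1<p<2$, there is a star whose metric $d_p$ does not embed
isometrically in $\ell_q$.
\item[(b)] For each $2\le p<\infty$, the statements {\rm(I)} and {\rm(II)} are
equivalent.
\item[(c)] There is $p_0<\infty$ such that {\rm(I)} and {\rm(II)} both fail for
every $p_0\le p<\infty$.
\end{itemize}
\end{theorem}

\subsection{The case $1<p<2$}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(a)]
Take a star with $n$ legs of length $1$ and one leg of length $\ep^p$, where
$0<\ep<1$. Suppose it embeds isometrically, with the center at $0$ and the leaves
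at $x_1,\dots,x_n$ and $y$. Then, for $i\neq j$,
\[
\|x_i\|_q=1,\quad \|y\|_q=\ep,\quad \|x_i-x_j\|_q^q=2^{q-1},\quad
\|x_i-y\|_q^q=(1+\ep^p)^{q-1}.
\]
The map $(a_i)_i\mapsto(a_i-a_j)_{i,j}$ has norm at most $\sqrt{2n}$ on $\ell_2$
and at most $2$ on $\ell_\infty$. Since $q>2$, the Riesz--Thorin theorem gives the
well-known inequality
$\sum_{i,j}|a_i-a_j|^q\le2^{q-1}n\sum_i|a_i|^q$, see \cite{WW}. Applying it to each
coordinate of the vectors $x_i+y$, we find an $i$ with $\|x_i+y\|_q^q\ge1-1/n$.
Hanner's inequality \cite{Han} for $q\ge2$ states that
\[
\|x+y\|_q^q+\|x-y\|_q^q\le(\|x\|_q+\|y\|_q)^q+\big|\|x\|_q-\|y\|_q\big|^q.
\]
Therefore,
\[
1-\frac1n+(1+\ep^p)^{q-1}\le(1+\ep)^q+(1-\ep)^q.
\]
The left side is at least $2+\ep^p-1/n$, while the right side is $2+O_q(\ep^2)$.
Since $p<2$, this is false when $\ep$ is small and then $n$ is large.
\end{proof}

\subsection{Reduction to negative type}

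\begin{proof}[Proof of Theorem~\ref{thm:fail}(b)]
If $\de$ is of negative type, so is $d_p^2=\de^{2/p}$. Then $d_p$ is Euclidean and
embeds isometrically in $\ell_q$.

Conversely, assume (I). Since $q\le2$, the function $d_p^q=\de^{q-1}$ is of
negative type on every network. Given $G$ and $a\in\R^V$ with $\sum a_x=0$, attach
$M$ pendant edges of length $L/2$ to each vertex $x$, and give each new leaf at
$x$ the weight $a_x/M$. Distinct new leaves at $x$ and $y$ are at distance
$L+\de(x,y)$. Hence
\[
\sum_{x,y}a_xa_y\big((L+\de(x,y))^{q-1}-L^{q-1}\big)\le\frac{L^{q-1}}{M}\sum_xa_x^2.
\]
Let $M\to\infty$, divide by $L^{q-2}$, and let $L\to\infty$. We obtain
$\sum a_xa_y\de(x,y)\le0$.
\end{proof}

\subsection{The case of large $p$}

Let $T$ be a finite oriented tree in which every vertex is either a leaf or a {\it
junction}, with three incoming and three outgoing edges. Assume that there is at
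least one junction. We define a network $G_T$ whose vertices are the leaves of
$T$. Each directed path $P$ from a leaf to a leaf gives an edge of $G_T$ between
its endpoints. If $P$ has $k$ edges, this edge has conductance $\si(P):=3^{1-k}$,
and hence length $\si(P)^{1-p}$. A directed path can be continued in three ways at
each junction. So a given directed path with $j$ edges is contained in paths $P$ of
total conductance $3^{1-j}$.

\begin{lemma}\label{lem:cuts}
The edges of $G_T$ leaving a nonempty proper set $S$ of vertices have total
conductance at least $1$. Equality holds exactly when $S$ is the set of leaves on
one side of an edge of $T$.
\end{lemma}

\begin{proof}
The sets described have boundary conductance $1$, by the case $j=1$ above. For the
rest, we use induction on the number of junctions. With one junction, $G_T$ is
$K_{3,3}$ with conductances $1/3$. Its cuts have at least four edges, except for
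those that isolate a vertex.

With two or more junctions, there are two junctions that are each adjacent to five
leaves. Each group of five spans a copy of $K_{2,3}$ with conductances $1/3$. If
$S$ splits both groups, its boundary has conductance at least $4/3$. Otherwise,
delete from $T$ a group that is not split, so that its junction becomes a leaf. The
effect on $G_T$ is to identify these five vertices, adding the conductances of
parallel edges. The induction hypothesis now applies.
\end{proof}

Next we find the limit of $\de_p$ on $G_T$. Given $k\ge1$, set
$\theta_0=\theta_k=1$, and $\theta_i=2/3$ for $0<i<k$. For $0\le i<j\le k$ and
$\la\in\R_{\ge0}^k$, put
\[
\pi_{ij}:=3^{1-(j-i)}\theta_i\theta_j,\qquad \La_{ij}:=\la_{i+1}+\dots+\la_j.
\]
Thus $\pi_{ij}$ is the total conductance of the paths $P$ that meet a given
directed path with $k$ edges exactly in its edges $i+1,\dots,j$. Define $R_0:=0$
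and, with $0\log 0=0$,
\begin{equation}\label{eq:Rk}
R_k:=\max_{\la\ge0}\Phi_k(\la),\qquad
\Phi_k(\la):=\sum_{i=1}^k\la_i-\sum_{i<j}\pi_{ij}\La_{ij}\log\La_{ij}.
\end{equation}
A direct calculation gives $R_1=1$ and $R_2=2^{2/3}$, attained at $\la_1=1$ and at
$\la_1=\la_2=2^{-1/3}$.

For any two vertices $x,y$ of $T$, break the path between them at the vertices
where the orientation reverses. If the resulting directed segments have
$k_1,\dots,k_m$ edges, set $\de_\infty(x,y):=R_{k_1}+\dots+R_{k_m}$.

\begin{lemma}\label{lem:limit}
For leaves $x\ne y$, we have $\de_p(x,y)\to\de_\infty(x,y)$ on $G_T$ as
$p\to\infty$.
\end{lemma}

\begin{proof}
For $u$ as in \eqref{eq:cap}, let $\La_P$ be the absolute difference of the values
of $u$ at the ends of $P$. Put $I(u):=\sum_P\si(P)\La_P$ and
$J(u):=\sum_P\si(P)\La_P\log\La_P$. As $q\downarrow1$, the sum in \eqref{eq:cap} is
$I(u)+(q-1)J(u)+O((q-1)^2)$, uniformly in $u$.

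The number $I(u)$ is the average over $0\le s<1$ of the boundary conductance of
$\{u>s\}$. By Lemma~\ref{lem:cuts}, $I\ge1$, with equality exactly when
$u=\sum_e\la_e\one_{S_e}$ for a probability vector $\la$. Here $e$ runs over the
edges of the path from $x$ to $y$ in $T$, and $S_e$ is the side of $e$ that
contains $x$. The minimizers in \eqref{eq:cap} can accumulate only in the compact
set $\{I=1\}$, and $J$ is continuous. Hence
\[
\de_p(x,y)^{1-q}=1+(q-1)\min_{I=1}J+o(q-1),
\]
and $\de_p(x,y)\to\exp(-\min_{I=1}J)$.

The sets $S_e$ are nested, so on $\{I=1\}$ we have $\La_P=\sum_{e\in P}\la_e$. Now
use $e^{-J}=\max_{s\ge0}(s-s\log s-sJ)$ and replace $s\la$ by $\la$. Since
$I=1$, the limit becomes
\[
\max_{\la\ge0}\Big(\sum_e\la_e-\sum_P\si(P)\La_P\log\La_P\Big).
\]
Each $P$ shares edges with at most one of the directed segments. So this maximum
splits into a sum of the maxima \eqref{eq:Rk}.
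\end{proof}

We need one more property of the numbers $R_k$. Its proof is in the Appendix.

\begin{lemma}\label{lem:concave}
For every $k\ge2$, we have $R_k-2R_{k-1}+R_{k-2}\le0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(c)]
By part (b) and Lemma~\ref{lem:limit}, it suffices to find one $T$ such that
$\de_\infty$ is not of negative type on the leaves.

Let $f\ge0$ be a flow along the oriented edges of $T$ that is conserved at every
junction. Then $a:=\dv f$ has sum zero and is supported on the leaves. We have
\[
Q:=-\frac12\sum_{x,y}a_xa_y\de_\infty(x,y)=\sum_{e,e'}f(e)f(e')N(e,e'),
\]
where
\[
2N(e,e'):=\de_\infty(e^-,e'^+)+\de_\infty(e^+,e'^-)
-\de_\infty(e^-,e'^-)-\de_\infty(e^+,e'^+).
\]
Clearly $N(e,e)=R_1=1$. For $e\ne e'$, consider the shortest path containing both
edges. If its orientation reverses at a vertex $z$, then each of the four distances
is additive through $z$, and $N(e,e')=0$. Otherwise it is a directed path with
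$k\ge2$ edges, and $2N(e,e')=R_k-2R_{k-1}+R_{k-2}\le0$ by
Lemma~\ref{lem:concave}. Keeping only the diagonal and the terms with $k=2$, we get
\begin{equation}\label{eq:Q}
Q\le\sum_ef(e)^2-(2-2^{2/3})\sum_{z}\Big(\sum_{e^+=z}f(e)\Big)^2,
\end{equation}
where $z$ runs over the junctions.

We build $T$ and $f$ together, starting from one edge with flow $1$. In each round,
every leaf is turned into a junction by adding five edges. If the old edge carries
flow $s$, then the two new edges with the same orientation relative to the junction
get flow $3s/10$, and the other three get flow $8s/15$. Flow is conserved, and the
total flow through the junction is $8s/5$. The squares of the five new values add
up to $31s^2/30$.

Let $Z$ be the sum of $s^2$ over all junctions after $26$ rounds. Each round
contributes at least $2$, so $Z\ge52$. Since $2-2^{2/3}>0.412$, inequality
\eqref{eq:Q} gives
\[
Q\le1+\Big(\frac{31}{30}-0.412\cdot\frac{64}{25}\Big)Z\le1-\frac Z{50}<0.\qedhere
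\]
\end{proof}

\section{Random Paths and Approximate Negative Type}\label{sec:paths}

\subsection{Distance in terms of depth}

Both $D_x(y)$ and $|h_x-h_y|$ are at most $\de(x,y)$. The following converse is
the basis of our positive results for $p\le2$.

\begin{theorem}\label{thm:depth}
Let $1<p\le2$ and $K:=5000$. For all $x,y\in V$,
\[
\de(x,y)\le K\big(D_x(y)+|h_x-h_y|\big).
\]
\end{theorem}

\begin{remark}
It matters that $K$ does not depend on $p$. The proof follows the flow $f_y$ for a
short time and then climbs back along $f_x$. The second part may overload $f_x$ by
a factor of order $2^{q-1}$. This is harmless, because $(2^{q-1})^{p-1}=2$.
\end{remark}

\begin{proof}
Fix any $m>D_x(y)+|h_x-h_y|$. If $h_y\le32m$, then $\de(x,y)\le h_x+h_y\le65m$. So
assume that $h_y>32m$; in particular $x,y\ne o$. Subdivide edges so that $D_y$
crosses the level $32m$ only at vertices.

The flow $f_y$ is acyclic, since $g_y$ decreases along it. Decomposing it into
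paths gives a random path $\ga_y$ from $y$ to $o$, along which $D_y$ increases, and
which uses each edge $e$ with probability $|f_y(e)|$. Define $\ga_x$ in the same
way. Orient the edges with $f_y\ne0$ along $f_y$, and on them put
\[
s(e):=\rho(e)\nabla g_y(e)>0,\qquad \tau(e):=\nabla g_x(e)/\nabla g_y(e).
\]
So $D_y$ increases by $s(e)$ across $e$, and $D_x$ changes by $\tau(e)s(e)$.

Consider the convex function $\beta(\tau):=1/p+|\tau|^q/q-\tau$, which has its
minimum $0$ at $\tau=1$. Since $q\ge2$, we have
$\beta(1/2)=1/2-(1-2^{-q})/q\ge1/8$, and $\beta(\tau)\ge(\tau-1)^2/2$ for
$\tau\ge1$. Therefore,
\begin{equation}\label{eq:beta}
\beta(\tau)\ge1/8\ \text{ for }\tau\le1/2,\qquad
\tau\le2+\beta(\tau)\ \text{ for all }\tau.
\end{equation}
By \eqref{eq:green},
\[
\bE\sum_{e\in\ga_y}s(e)\beta(\tau(e))\le\frac{h_y}p+\frac{h_x}q-g_x(y)
=D_x(y)+\frac{h_y-h_x}p\le m.
\]
Condition $\ga_y$ on the event that this sum is at most $2m$, which has probability
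at least $1/2$. Let $\ga$ be the initial part of the conditioned path, up to the
level $D_y=32m$. By \eqref{eq:beta},
\begin{equation}\label{eq:67}
D_x\le m+64m+2m=67m\quad\text{on }\ga.
\end{equation}
Call $e$ {\it steep} if $\tau(e)\ge1/2$. By \eqref{eq:beta} again, the edges of
$\ga$ that are not steep have $\sum s\le16m$. So its steep edges have
$\sum\tau s\ge8m$.

Choose a steep edge $\mathbf e$ of $\ga$ with probability proportional to $\tau s$.
On a steep edge, $f_y\le2^{q-1}f_x$. Hence, for steep $e$,
\begin{equation}\label{eq:choice}
\bP(\mathbf e=e)\le2f_y(e)\,\frac{\tau(e)s(e)}{8m}
\le\frac{2^{q-1}}{4m}\,f_x(e)\,\rho(e)\nabla g_x(e).
\end{equation}
Now sample $\ga_x$ conditioned to use $\mathbf e$. Follow it from $x$ to
$\mathbf e^-$, and then follow $\ga$ backwards to $y$. This is a random walk from
$x$ to $y$ in the sense of \eqref{eq:blocker}. Let $\eta_1$ and $\eta_2$ be the
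expected edge usages of its first and second parts.

We have $\eta_2\le2|f_y|$, and $\sum\eta_2\,\rho|\nabla g_y|\le32m$, because this
sum is the expected value of $D_y(\mathbf e^-)$. Since $|f_y|^{p-1}=|\nabla g_y|$,
it follows that $\sum\rho\,\eta_2^p\le64m$.

By \eqref{eq:67}, every possible value of $\mathbf e$ lies in $\{D_x\le67m\}$.
Along any realization of $\ga_x$, the edges in this set have
$\sum\rho|\nabla g_x|\le67m$. So \eqref{eq:choice} gives
\[
\eta_1(e')\le\sum_{e\ \rm steep}\frac{\bP(\mathbf e=e)}{f_x(e)}\,\bP(e,e'\in\ga_x)
\le\frac{2^{q-1}}{4m}\cdot67m\cdot\bP(e'\in\ga_x)\le17\cdot2^{q-1}|f_x(e')|,
\]
where $\ga_x$ has its unconditioned law. Also
$\sum\eta_1\,\rho|\nabla g_x|=\bE D_x(\mathbf e^-)\le67m$. Hence
$\sum\rho\,\eta_1^p\le17\cdot2\cdot67m=2278m$. Finally, by \eqref{eq:blocker},
\[
\de(x,y)\le\sum\rho\,(\eta_1+\eta_2)^p\le2(2278+64)m\le Km.\qedhere
\]
\end{proof}

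\subsection{Approximate negative type}

We move the optimal flows to Hilbert space with the Mazur map, a standard device in
the study of the $q$-Laplacian. Set
\[
H_x:=[f_x]^{p/2}=[\nabla g_x]^{q/2}\in L_2(X).
\]
For $p=2$ this is the usual embedding of effective resistance. Given $x\neq y$, let
$v$ and $\omega$ be as in Proposition~\ref{prop:basic}, and put
$\Theta:=(f_x-f_y)\nabla v\ge0$. Then
\begin{equation}\label{eq:theta}
\int_X\Theta=\omega,\qquad \frac12\Theta\le(H_x-H_y)^2\le\frac{pq}4\Theta.
\end{equation}
The identity follows from \eqref{eq:green}. The upper bound is the Cauchy--Schwarz
inequality for $\int_{f_y}^{f_x}\frac p2|s|^{p/2-1}ds$. For the lower bound, let
$a=|f_x|$ and $b=|f_y|$. If the two flows have the same sign, use
$ab^{p-1}+a^{p-1}b\ge2(ab)^{p/2}$. Otherwise, use $ab^{p-1}+a^{p-1}b\le a^p+b^p$.

\begin{theorem}\label{thm:negtype}
For all $x,y\in V$,
\[
b_p\,\de(x,y)\le\|H_x-H_y\|_2^2\le\frac{pq}2\,\de(x,y),
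\]
where $b_p=2^{2-p}$ for $p\ge2$, and $b_p=1/(4K)$ for $1<p<2$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:theta} and $\omega\le2\de(x,y)$. For
$p\ge2$, the elementary inequality $([a]^{p/2}-[b]^{p/2})^2\ge2^{2-p}|a-b|^p$ gives
the lower bound, since $f_x-f_y$ is a unit flow from $x$ to $y$. For $p<2$,
Theorem~\ref{thm:depth} and Proposition~\ref{prop:basic}(c) give
$\de(x,y)\le2K\omega$, and we conclude by \eqref{eq:theta}.
\end{proof}

\section{Padded Partitions}\label{sec:padded}

For $p=2$, Alev, Anari, Lau and Oveis Gharan \cite{AALO} partition a graph into
parts of small resistance diameter while cutting a small fraction of the edge
weight. We need a random partition that controls every ball. Write $\cP(x)$ for the
part of a partition $\cP$ that contains $x$, and $B(x,r)$ for the closed ball in
$(V,\de)$.

\begin{theorem}\label{thm:padded}
There are absolute constants $C_0,c_0>0$ with the following property. For
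$1<p\le2$, every network and every $\Delta>0$, there is a random partition $\cP$ of
$V$ into parts of diameter at most $\Delta$ such that
\[
\bP\big(B(x,\ep\Delta)\subset\cP(x)\big)\ge e^{-C_0q\ep}
\qquad\text{for all }x\in V,\ 0<\ep\le c_0.
\]
\end{theorem}

\begin{remark}
The first step below is the random slicing of Klein, Plotkin and Rao \cite{KPR}.
The last is correlated rounding by exponential clocks, as in \cite{BNS}. In
between, Theorem~\ref{thm:depth} supplies the probability vectors to be rounded.
\end{remark}

\begin{proof}
Put $L:=\Delta/4$ and $r:=L/(40K^2)$. Cut $\R$ into intervals of length $r$, with a
uniformly random shift, and cut $V$ into {\it slices} according to the interval
that contains $h_x$. Let $0<\eta\le r/8$. Since the height is $1$-Lipschitz, a ball
of radius $\eta$ lies in one slice with probability at least $1-2\eta/r$. We now
partition a fixed slice $A$.

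For $x\in A$ and $R\ge r$, let $u_{x,R}:=(R-D_x)^+$. By \eqref{eq:coarea} and
Theorem~\ref{thm:depth},
\begin{equation}\label{eq:bump}
u_{x,R}(x)=R,\qquad \cE(u_{x,R})\le R,\qquad
u_{x,R}(z)=0\ \text{ if }z\in A,\ \de(x,z)\ge2KR.
\end{equation}
Choose a maximal set $N\subset A$ with mutual distances at least $4Kr$. Form a
network $G^*$ by joining a new vertex $*$ to each $z\in N$ by an edge of length $r$.
This does not increase distances. Let $f_x^*$, $g_x^*$ and $h_x^*$ refer to $G^*$,
grounded at $*$. We claim that
\begin{equation}\label{eq:heights}
r/2\le h_x^*\le5Kr\qquad\text{for }x\in A.
\end{equation}
The upper bound follows from the maximality of $N$. For the lower bound, extend
$u_{x,r}$ linearly along the new edges, with value $0$ at $*$. By \eqref{eq:bump},
it is nonzero at no more than one point of $N$, so its energy on $G^*$ is at most
$2r$. Then \eqref{eq:holder} gives $h_x^*\ge2^{1-p}r$.

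For $x\in A$ and $z\in N$, let $\mu_x(z):=(g_x^*(z)/r)^{q-1}$. This is the flow
$f_x^*$ through the edge from $z$ to $*$, so $\mu_x$ is a probability vector. We
need two of its properties.

First, let $x,y\in A$ with $\de(x,y)\le\eta$. By Proposition~\ref{prop:basic}(a),
$g_x^*(y)\ge h_x^*-\eta\ge h_y^*-2\eta$. So Proposition~\ref{prop:basic}(b) and
\eqref{eq:heights} give $g_x^*\ge(1-4\eta/r)g_y^*\ge e^{-8\eta/r}g_y^*$. By
symmetry,
\begin{equation}\label{eq:harnack}
e^{-8q\eta/r}\mu_x\le\mu_y\le e^{8q\eta/r}\mu_x.
\end{equation}

Second, the restriction of $f_x^*$ to $G$ has divergence $\one_x-\mu_x$. Pair it
with $u_{x,R}$ for $R=20Kr$. By H\"older's inequality,
\[
R-\sum_{z\in N}\mu_x(z)u_{x,R}(z)\le(5Kr)^{1/p}R^{1/q}=4^{-1/p}R\le R/2.
\]
Since $u_{x,R}\le R$ and $2KR=L$, it follows from \eqref{eq:bump} that
\begin{equation}\label{eq:local}
\mu_x(N\cap B(x,L))\ge1/2.
\end{equation}

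Now set
\[
\nu_x(z):=\mu_x(z)\min\{1,(2-\de(x,z)/L)^+\}.
\]
By \eqref{eq:local}, its total mass $M_x$ is at least $1/2$. Take independent
standard exponential variables $(\xi_z)_{z\in N}$, and assign $x\in A$ to the point
$z$ that minimizes $\xi_z/\nu_x(z)$. This point is within $2L$ of $x$, so the
resulting parts have diameter at most $\Delta$.

Suppose that $B(x,\eta)\subset A$. Let $\nu^-$ and $\nu^+$ be the pointwise minimum
and maximum of $\nu_y$ over $y$ in this ball. The whole ball is assigned to $z$ if
$\xi_z/\nu^-(z)<\xi_{z'}/\nu^+(z')$ for all $z'\ne z$. This event has probability at
least $\nu^-(z)/\sum_{z'}\nu^+(z')$. By \eqref{eq:harnack}, the ball therefore lies
in one part with probability at least
\[
\frac{\sum\nu^-}{\sum\nu^+}\ge e^{-16q\eta/r}\,\frac{M_x-\eta/L}{M_x+\eta/L}
\ge e^{-16q\eta/r}(1-4\eta/L).
\]
After multiplying by $1-2\eta/r$, this is still at least $e^{-20q\eta/r}$. Since
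$\Delta=160K^2r$, the theorem follows.
\end{proof}

\section{Embeddings with Bounded Distortion}\label{sec:embed}

For $1\le t<\infty$, let $\fc_t(p)$ be the supremum, over all networks, of the
least distortion of $(V,d_p)$ in $\ell_t$.

\begin{theorem}\label{thm:embed}
Let $1\le t<\infty$.
\begin{itemize}
\item[(a)] If $2\le p<\infty$, then $\fc_t(p)<3$.
\item[(b)] If $1<p\le2$, then
\[
c\Big(1+\frac qt\Big)\le\fc_t(p)\le
C\min\Big\{q,\ \Big(1+\frac qt\Big)^{1+1/t}\Big\}.
\]
\end{itemize}
In particular, $\sup_{1<p<\infty}\fc_q(p)<\infty$.
\end{theorem}

\begin{remark}
The bounds in (b) have the same order when $t$ is bounded and when $t\ge\log q$.
They show that, as $p\downarrow1$, the distortion stays bounded if and only if $t/q$
stays bounded below. So the exponent in (I) is the right one, up to a constant
factor.
\end{remark}

\begin{remark}
For fixed weights $w$, H\"older's inequality gives
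\begin{equation}\label{eq:d1}
|E|^{-1/q}d_1\le d_p\le d_1.
\end{equation}
So every $n$-point metric is within an absolute factor of a flow metric with
$q=2+\log n$. The bound $\fc_2(p)\le Cq$ thus contains Bourgain's theorem
\cite{Bou} that such a metric has Euclidean distortion $O(\log n)$.
\end{remark}

\subsection{The case $p\ge2$ and the lower bound}

Let $p\ge2$. By the facts in Section~\ref{sec:classical}, the metric
$\|H_x-H_y\|_2^{2/p}$ is Euclidean, so it embeds isometrically in $\ell_t$. By
Theorem~\ref{thm:negtype},
\[
\fc_t(p)\le(2^{p-3}pq)^{1/p}\le2(p/4)^{1/p}<3.
\]
This proves (a). For the lower bound in (b), we may assume that $q$ is large. Take
an expander with unit weights on $n$ vertices, where $q\le\log n\le2q$. By
\eqref{eq:d1}, its metric $d_p$ needs distortion at least $cq/t$ in $\ell_t$. Also,
$\fc_t(p)\ge1$.

\subsection{Embedding by random partitions}

Let $1<p\le2$. We prove that $\fc_t(p)\le C(1+q/t)^{1+1/t}$ by the standard passage
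from padded partitions to embeddings of powers of a metric \cite{Rao,LMN}.

Put $\ep:=c_0\min\{1,t/q\}$, and $r_j:=\ep2^j$ for $j\in\Z$. Let $\cP_j$ be given by
Theorem~\ref{thm:padded} with $\Delta=2^j$. Give each part $S$ an independent
uniform label $\zeta_S\in\{0,1\}$, and set
\[
F_j(x):=\zeta_{\cP_j(x)}\min\{r_j,\ \de(x,V\setminus\cP_j(x))\}.
\]
Then $|F_j(x)-F_j(y)|\le\min\{r_j,\de(x,y)\}$. We regard
$F(x):=\big(r_j^{-1/q}(F_j(x)-F_j(o))\big)_{j\in\Z}$ as a point of $L_t$, over the
product of $\Z$ with the probability space. For $x\neq y$ and $\de=\de(x,y)$,
summing two geometric series gives
\[
\|F(x)-F(y)\|_t^t\le\Big(\frac1{1-2^{-t/p}}+\frac1{1-2^{-t/q}}\Big)\de^{t/p}
\le C\Big(1+\frac qt\Big)\de^{t/p}.
\]
In the other direction, choose $j$ with $2^j<\de\le2^{j+1}$. Then $x$ and $y$ lie in
different parts of $\cP_j$. With probability at least
$\frac14e^{-C_0q\ep}\ge\frac14e^{-C_0c_0t}$, we have $F_j(x)=r_j$ and $F_j(y)=0$.
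Hence
\[
\|F(x)-F(y)\|_t\ge c\,r_j^{1/p}\ge c\,(1+q/t)^{-1}\de^{1/p}.
\]
The two estimates give the claim.

\subsection{Embedding in Hilbert space}

It remains to prove that $\fc_2(p)\le Cq$ for $1<p\le2$, since
$\fc_t(p)\le\fc_2(p)$. The last construction treats each scale separately and only
gives $q^{3/2}$. The following weighted Caccioppoli inequality controls all scales
at once. Fix $x\ne y$, write $\de=\de(x,y)$, and let $v$, $\omega$ and $\Theta$ be
as in \eqref{eq:theta}.

\begin{lemma}\label{lem:cacc}
For $1<p\le2$, we have $\int_XD_x\Theta\le6q\de^2$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green}, for both $x$ and $y$, to $u=D_xv$. Since
$\nabla u=D_x\nabla v-v\nabla g_x$,
\begin{equation}\label{eq:test}
\int_XD_x\Theta=-D_x(y)v(y)+\int_Xv\,(f_x-f_y)\nabla g_x.
\end{equation}
By Young's inequality, the functions
\[
Y_1:=\frac{|\nabla g_x|^q}q+\frac{|\nabla g_y|^q}p-f_y\nabla g_x,\qquad
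Y_2:=\frac{|\nabla g_y|^q}q+\frac{|\nabla g_x|^q}p-f_x\nabla g_y
\]
are nonnegative. Expanding shows that $Y_1+Y_2=\Theta$ and
\[
(f_x-f_y)\nabla g_x=(q-1)f_x\nabla v+Y_1-(q-1)Y_2.
\]
Here $|Y_1-(q-1)Y_2|\le(q-1)\Theta$, because $q\ge2$. Moreover,
$\int_Xvf_x\nabla v=v(x)^2/2$ by \eqref{eq:green}. Since $|v|\le\omega$ and
$\int_X\Theta=\omega\le2\de$, the right side of \eqref{eq:test} is at most
$\de\omega+\frac32(q-1)\omega^2\le6q\de^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:embed}]
Let $\alpha:=1/2-1/q\in[0,1/2)$, so that $2\alpha+1=2/p$. Fix a Lipschitz function
$\chi:\R\to[0,1]$ that is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$. For
$s\ge0$, let $\psi(s):=(2^{j\alpha}\chi(2^{-j}s))_{j\in\Z}\in\ell_2$. Then
$\psi(0)=0$ and, for $s>0$ and $|s-s'|\le s/2$,
\[
|\psi(s)|\le Cs^\alpha,\qquad |\psi(s)-\psi(s')|\le Cs^{\alpha-1}|s-s'|.
\]
Define $\Psi_x:=H_x\,\psi(D_x)\in L_2(X;\ell_2)$. The function $|h_x-h_y|^{2/p}$ is
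of negative type, so it suffices to show that
\begin{equation}\label{eq:goal}
c\,\de^{2/p}\le\|\Psi_x-\Psi_y\|^2+|h_x-h_y|^{2/p}\le Cq^2\de^{2/p}.
\end{equation}

For the upper bound, recall that $|h_x-h_y|\le\de$ and $|D_x-D_y|\le\de$. On
$\{D_x\le2\de\}$ both depths are at most $3\de$. By \eqref{eq:coarea}, this set
contributes at most $C\int_0^{3\de}s^{2\alpha}ds\le C\de^{2/p}$. On
$\{D_x>2\de\}$, write
\[
\Psi_x-\Psi_y=H_x\big(\psi(D_x)-\psi(D_y)\big)+(H_x-H_y)\psi(D_y).
\]
By \eqref{eq:coarea}, the first term has squared norm at most
$C\de^2\int_{2\de}^\infty s^{2\alpha-2}ds\le Cq\de^{2/p}$. In the second term,
$|\psi(D_y)|^2\le CD_x^{2\alpha}\le C\de^{2\alpha-1}D_x$. So, by \eqref{eq:theta}
and Lemma~\ref{lem:cacc}, its squared norm is at most
\[
Cq\,\de^{2\alpha-1}\int_XD_x\Theta\le Cq^2\de^{2/p}.
\]

For the lower bound, we may assume that $|h_x-h_y|\le\de/(2K)$. By
Theorem~\ref{thm:depth}, both $D_x(y)$ and $D_y(x)$ are then at least $\de/(2K)$. So
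$D_x+D_y\ge\de/(2K)$ on $X$, by Proposition~\ref{prop:basic}(d). Choose $j$ with
$2^{j+2}<\de/(2K)\le2^{j+3}$. The $j$th coordinates of $\Psi_x$ and $\Psi_y$ then
have disjoint supports. Since $h_x\ge D_x(y)>2^j$, formula \eqref{eq:coarea} gives
\[
\|\Psi_x-\Psi_y\|^2\ge2^{2j\alpha}\,2^{j-1}\ge c\,\de^{2/p}.
\]
This proves \eqref{eq:goal}.
\end{proof}

Two questions remain. The bounds in Theorem~\ref{thm:embed}(b) differ by a factor of
at most $C\min\{t,q^{1/t}\}$, and we do not know whether the lower bound is sharp
for every $t$. Also, the exponent $p_0$ of Theorem~\ref{thm:fail} comes from a
limiting argument and is not explicit. We do not know whether (I) and (II) hold on
some interval to the right of $p=2$.

\section{Appendix}

We prove Lemma~\ref{lem:concave} by finding the sign of a voltage in an ordinary
resistor network. Consider a complete graph with conductances $\kappa_{ij}>0$, whose
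vertices are placed on a circle. Call it {\it noncrossing} if, for all distinct
$a,b,c,d$ in cyclic order,
\begin{equation}\label{eq:noncross}
\kappa_{ac}\kappa_{bd}\le\min\{\kappa_{ab}\kappa_{cd},\ \kappa_{ad}\kappa_{bc}\}.
\end{equation}
This is the sign condition on circular minors of Curtis, Ingerman and Morrow
\cite{CIM}, imposed only on minors of order two. For its relation to resistance
metrics in the circular planar case, see \cite{For}.

\begin{lemma}\label{lem:bridge}
Let $a,b,c,d$ be distinct vertices, in cyclic order, of a noncrossing network. If
$\xi$ is the voltage of a unit current that enters at $d$ and leaves at $c$, then
$\xi_b\le\xi_a$.
\end{lemma}

\begin{proof}
We first show that eliminating a vertex $m$ by the star-mesh transformation
preserves \eqref{eq:noncross}. For $i,j\ne m$, put
$k_{ij}:=\kappa_{ij}/(\kappa_{im}\kappa_{jm})$. This rescaling does not affect
\eqref{eq:noncross}, and the transformation adds the same positive constant to every
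$k_{ij}$. Order the remaining vertices linearly by cutting the circle at $m$. For
$i<j<l$, condition \eqref{eq:noncross} for $m,i,j,l$ says that
$k_{il}\le\min\{k_{ij},k_{jl}\}$.

Take four of the remaining vertices, and call them $1,2,3,4$ in this order. Since
$k_{13}\le k_{12}$ and $k_{24}\le k_{34}$, the inequality
$k_{13}k_{24}\le k_{12}k_{34}$ survives the addition of a constant. Since
$k_{13}k_{24}\le k_{14}k_{23}$,
\[
k_{23}(k_{14}+k_{23}-k_{13}-k_{24})\ge(k_{23}-k_{13})(k_{23}-k_{24})\ge0.
\]
So $k_{13}+k_{24}\le k_{14}+k_{23}$, and the other inequality survives as well.

We may therefore assume that $a,b,c,d$ are the only vertices. Normalize $\xi$ so
that $\xi_c=0$ and $\xi_d=1$, and put $A:=\kappa_{ac}+\kappa_{ad}$ and
$B:=\kappa_{bc}+\kappa_{bd}$. Kirchhoff's law at $a$ and $b$ gives
\[
\Big(1+\frac{\kappa_{ab}}A+\frac{\kappa_{ab}}B\Big)(\xi_b-\xi_a)
=\frac{\kappa_{bd}}B-\frac{\kappa_{ad}}A
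=\frac{\kappa_{ac}\kappa_{bd}-\kappa_{ad}\kappa_{bc}}{AB}\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
The case $k=2$ reads $2^{2/3}\le2$. For $k\ge3$, define
\[
W(\alpha,\beta):=\max_{\la\ge0}\big(\Phi_k(\la)+\alpha\la_1+\beta\la_k\big).
\]
For every $i$, the function $\Phi_k$ contains the term $-\la_i\log\la_i$ with a
positive coefficient. So it is strictly concave, and the maximizer exists, is unique
and has positive coordinates. Let $-M$ be the Hessian of $\Phi_k$ at the maximizer.
The quadratic form of $M$, evaluated at the vector $(\xi_i-\xi_{i-1})_{i=1}^k$, is
\[
\sum_{0\le i<j\le k}\kappa_{ij}(\xi_j-\xi_i)^2,\qquad
\kappa_{ij}:=\pi_{ij}/\La_{ij}.
\]
Thus $M$ is positive definite. By the implicit function theorem, $W$ is smooth,
$\partial_\alpha W=\la_1$, and
\[
\partial_\beta\partial_\alpha W=(M^{-1})_{1k}=\xi_1-\xi_0.
\]
Here $\xi$ is the voltage, for the conductances $\kappa$, of a unit current that
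enters at $k$ and leaves at $k-1$.

This network is noncrossing. Indeed, for $a<b<c<d$, we have
$\pi_{ac}\pi_{bd}=\pi_{ad}\pi_{bc}\le\pi_{ab}\pi_{cd}$, while
$\La_{ac}\La_{bd}=\La_{ab}\La_{cd}+\La_{ad}\La_{bc}$. By Lemma~\ref{lem:bridge},
$\partial_\beta\partial_\alpha W\le0$. Hence, for $s>0$,
\[
W(0,0)+W(-s,-s)\le W(-s,0)+W(0,-s).
\]
As $s\to\infty$, the penalties become the constraints $\la_1=0$, $\la_k=0$, or both.
Since $\pi_{0j}+\pi_{1j}=3^{2-j}\theta_j$ for $j\ge2$, setting $\la_1=0$ turns
$\Phi_k$ into $\Phi_{k-1}$. The same is true at the other end. In the limit we obtain
$R_k+R_{k-2}\le2R_{k-1}$.
\end{proof}

\end{document}
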